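\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Pow}{\mathcal P}
\newcommand{\M}{\heartsuit}
\newcommand{\Sp}{\spadesuit}
\newcommand{\Nx}{\mathord{\bigcirc}}
\newcommand{\sub}{\sqsubseteq}
\newcommand{\EL}{\ensuremath{\mathcal{EL}}}
\newcommand{\FL}{\ensuremath{\mathcal{FL}_0}}
\newcommand{\PT}{\ensuremath{\mathrm{P}}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\acc}{\mathit{acc}}
\newcommand{\NN}{\mathbb N}

\title{Dichotomies for Subsumption in\\ Conjunctive Coalgebraic Fixpoint Logics}
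\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Some modal fixpoint logics become tractable when conjunction is their only
Boolean connective, and others do not. Gor\'in and Schr\"oder gave a sufficient
condition, based on small weakly simulation-initial models. We replace it with
an exact one. To every set of monotone unary modalities we assign a
\emph{width}. If the width is finite, subsumption with greatest fixpoints
reduces in polynomial time to fixpoint-free subsumption at a fixed modal depth,
even if the logic is not convex or has unsatisfiable formulas. If the width is
infinite, subsumption is not in \PT{} unless the exponential time hypothesis
fails. For logics with weakly simulation-initial one-step models, the width is
the exact exponent in the size of weakly simulation-initial models. We also
classify subsumption over general TBoxes, a case left open by Gor\'in and
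Schr\"oder. Here convexity is necessary as well, and if all conjunctive formulas
are satisfiable, infinite width excludes polynomial time unconditionally. The
results apply to game logic, the alternating-time $\mu$-calculus, and graded and
probabilistic logics.
\end{abstract}

\section{Introduction}

Entailment in modal logics with fixpoints or global assumptions is typically
\textsc{ExpTime}-complete. Lightweight description logics try to avoid this cost
by giving up negation and disjunction. Whether they succeed depends on the
modalities. In \EL, which has only diamonds, entailment (or \emph{subsumption})
is in \PT{} even with greatest fixpoints and general
TBoxes~\cite{Baader03,Brandt04,BBL05,LPW10}. In \FL, which has only boxes,
acyclic definitions already make it coNP-hard~\cite{Nebel90}.

Gor\'in and Schr\"oder~\cite{GS14} gave a generic explanation of the positive
cases in the setting of coalgebraic logic. Suppose that conjunctive one-step
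formulas have \emph{weakly simulation-initial (wsi)} models in which every state
satisfies at most $k$ variables. Their main theorem says that conjunctive
formulas with greatest fixpoints then have wsi models of polynomial size, so
that subsumption is tractable if one-step reasoning is. This covers conjunctive
game logic over serial frames and most of the conjunctive alternating-time
$\mu$-calculus, and to our knowledge it remains the most general criterion
available. It comes without a converse, however, and leaves general TBoxes open.
It also forces \emph{convexity}: a formula that entails a disjunction must
entail one of the disjuncts. Yet there are non-convex extensions of \EL{} that
are tractable over cyclic or classical TBoxes, as shown by Haase and
Lutz~\cite{HL08} and Guti\'errez-Basulto et al.~\cite{GJLS11}.

Here we determine the boundary for all sets of monotone unary modalities, with
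unboundedly many roles and atoms as is usual in description logic. The relevant
invariant, the \emph{width}, is roughly the largest number of arguments that
must be combined in order to draw a single modal conclusion. We show that finite
width reduces subsumption with greatest fixpoints to fixpoint-free subsumption
of bounded depth. Infinite width rules out polynomial time under the exponential
time hypothesis (Theorem~\ref{thm:main}). If all conjunctive formulas are
satisfiable, as in the tractable cases of~\cite{GS14}, then depth one and a
single role suffice. For logics with one-step wsi models and width $k\ge1$,
smallest wsi models have $\Theta(n^k)$ states in the worst case
(Theorem~\ref{thm:size}). This weakens the hypothesis of the theorem of Gor\'in
and Schr\"oder to one that is also necessary. Finally, reasoning over general
TBoxes is tractable exactly when the logic is convex, has finite width in the
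appropriate sense, and has a tractable one-step problem
(Theorem~\ref{thm:tbox}, which specifies the complexity assumption needed in
each case).

The proofs build on several known techniques. We use the collages
of~\cite{GS14}, and our TBox algorithm generalizes completion for
\EL~\cite{Brandt04,BBL05,LPW10}. Simulating disjunction by non-convexity is
standard~\cite{BBL05,KL07}. The other lower bounds adapt Chinese remainder
encodings for unary automata~\cite{SM73,FK17} and the use of the time hierarchy
theorem for pebble games and intersection problems~\cite{AIK84,SW15}. The new
step is to extract these encodings from an arbitrary failure of the width bound.
Proofs that are omitted or sketched in the main text are given in full in the
appendix.

\section{Preliminaries}

We begin with the logics used as examples and then describe the common
framework.

\paragraph{Relational and graded logics.} Over Kripke frames, $\Diamond$ yields
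\EL{} and $\Box$ yields \FL. Graded logic is interpreted over graphs with edge
multiplicities in $\NN\cup\{\infty\}$, and $\Diamond_j\phi$ says that the
successors satisfying $\phi$ have total multiplicity greater than $j$.

\paragraph{Monotone neighbourhood logic.} Each state carries an upward closed
family $\mathfrak N$ of sets of states. The formula $\Box\phi$ holds if the
extension of $\phi$ belongs to $\mathfrak N$, and $\Diamond\phi$ holds if it
meets every member of $\mathfrak N$. Frames are \emph{serial} if always
$\mathfrak N\ne\emptyset$ and $\emptyset\notin\mathfrak N$. Conjunctive game
logic is the part of game logic~\cite{Parikh83} that translates into the
conjunctive fixpoint logic of these operators~\cite[\S6]{GS14}.

\paragraph{Coalition logic.} For a fixed finite set $N\neq\emptyset$ of agents
and $C\subseteq N$, the formula $[C]\phi$ says that some joint action of $C$
ensures $\phi$ in the next state, and $\langle C\rangle$ is the dual
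operator~\cite{Pauly02}. Adding fixpoints gives the alternating-time
$\mu$-calculus~\cite{AHK02}.

\paragraph{Probabilistic logic.} Each state carries a finitely supported
distribution on states. For rational $p\in(0,1]$, the formula $L_p\phi$ says
that $\phi$ has probability at least $p$.

\medskip\noindent
In general~\cite{Pattinson03}, we fix a set functor $T$ with $T1\ne\emptyset$
and a set $\Lambda$ of unary operators, written as finite strings. Each
$\M\in\Lambda$ is interpreted by a \emph{monotone predicate lifting}, that is, by
monotone maps $\Sem\M_X:\Pow X\to\Pow TX$ such that
$\Sem\M_X(f^{-1}[A])=(Tf)^{-1}[\Sem\M_Y(A)]$ for all $f:X\to Y$. Nullary
operators are regarded as unary ones that ignore their argument. There are
countably infinite supplies of \emph{atoms} $p$ and \emph{roles} $r$. A
\emph{model} consists of a set $X$ of states, a set of atoms for each state, and
a map $\xi_r:X\to TX$ for each role.

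\emph{Positive formulas} are built from $\top$, $\bot$, atoms and variables
using $\land$, $\lor$, modalities $\M^r$, and simultaneous greatest fixpoints.
\emph{Conjunctive formulas} do not use $\bot$ or $\lor$. A state $x$ satisfies
$\M^r\phi$ if $\xi_r(x)\in\Sem\M(\Sem\phi)$. We omit $r$ when one role is
understood. For sentences, $\phi\sub\psi$ means that
$\Sem\phi\subseteq\Sem\psi$ in every model. Negated atoms can be added by passing
to $T\times 2$ and adding two complementary nullary operators, of which each
role then provides an independent copy.

By naturality, coalgebra morphisms that respect the roles and atoms of a
sentence preserve and reflect its truth. In particular, adding states to a model
does not affect the old states. \emph{Coinduction} is the principle that every
post-fixpoint lies below the greatest fixpoint.

Conjunctive sentences can be put into \emph{normal form} in polynomial
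time~\cite[\S6]{GS14}. This is a system of equations over a set $V$ of linearly
many variables, in which the \emph{body} of each variable is a conjunction of
atoms and formulas $\Sp^r x$ with $\Sp\in\Lambda$ and $x\in V$. Each variable
stands for its component of the greatest solution, and a set $B\subseteq V$
stands for the conjunction of its members. We write $\At(B)$ for the set of
atoms in the bodies of members of $B$, and $\Gamma^r_B$ for the set of all
$\Sp x$ such that $\Sp^r x$ occurs in these bodies.

\begin{definition}[One-step consequence]
Let $W$ be a finite set of variables. An \emph{upset} is an upward closed family
$\rho\subseteq\Pow W$, or equivalently a positive propositional formula over
$W$; thus $a\in W$ denotes $\{B:a\in B\}$. A \emph{context} is an upset $U$ with
$\emptyset\notin U$, and we put $D_U=\Pow W\setminus U$. A \emph{goal} is either
$\bot$ or an expression $\M\rho$. An element $t\in TD_U$ never satisfies $\bot$,
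and satisfies $\M\rho$ if $t\in\Sem\M(\rho\cap D_U)$.

Let $\Gamma$ be a finite set of formulas $\Sp a$ with $a\in W$. A
\emph{countermodel} for a goal $g$ is an element of $TD_U$ that satisfies
$\Gamma$ but not $g$. If there is none, we write $\Gamma\vdash_U g$.
\end{definition}

The context lists the combinations of variables that no successor may satisfy.
The one-step consequence relation of~\cite{GS14} is the case $U=\emptyset$. The
next lemma is immediate from naturality and monotonicity. We use it, often
tacitly, whenever we evaluate a modality.

\begin{lemma}\label{lem:transfer}\leavevmode
\begin{enumerate}
\item Let $\Gamma\vdash_U g$, $s\in TX$ and $\tau:X\to D_U$, and suppose that
$s\in\Sem\Sp(\{x:a\in\tau(x)\})$ for all $\Sp a\in\Gamma$. Then $g$ has the form
$\M\rho$, and $s\in\Sem\M(\tau^{-1}[\rho])$.
\item Let $t\in TD_U$, $f:D_U\to X$ and $A\subseteq X$. If $t$ satisfies
$\M\rho$ and $f[\rho\cap D_U]\subseteq A$, then $Tf(t)\in\Sem\M(A)$. If
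$Tf(t)\in\Sem\M(A)$ and $f^{-1}[A]\subseteq\rho$, then $t$ satisfies $\M\rho$.
\end{enumerate}
\end{lemma}

For a family $(\alpha_a)_{a\in W}$ of sentences, put
$\alpha_B=\bigwedge_{a\in B}\alpha_a$. We say that the family \emph{realizes}
the context $\{B:\alpha_B\text{ is unsatisfiable}\}$.

\begin{lemma}[Collage lemma]\label{lem:collage}
Let $(\alpha_a)$ realize $U$, let $\beta$ be a sentence, and put
$\rho=\{B:\alpha_B\sub\beta\}$. Let $\phi$ be a finite conjunction
$\bigwedge A\land\bigwedge_r\bigwedge_{\Sp a\in\Gamma^r}\Sp^r\alpha_a$, where
$A$ is a set of atoms.
\begin{enumerate}
\item $\phi$ is unsatisfiable iff $\Gamma^r\vdash_U\bot$ for some $r$.
\item If $\phi$ is satisfiable, then $\phi\sub p$ iff $p\in A$, and
$\phi\sub\M^r\beta$ iff $\Gamma^r\vdash_U\M\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
For `if', use Lemma~\ref{lem:transfer}(i) with
$\tau(x)=\{a:x\models\alpha_a\}$. For `only if', choose for every $B\in D_U$ a
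model with a state $f(B)$ that satisfies $\alpha_B$, and that refutes $\beta$ if
$B\notin\rho$. Given elements $t_r\in TD_U$ satisfying $\Gamma^r$, add to the
disjoint union of these models a root with atoms $A$ and transitions $Tf(t_r)$.
The root satisfies $\phi$. Since $f^{-1}[\Sem\beta]\subseteq\rho$, it refutes
$\M^r\beta$ if $t_r$ is a countermodel for $\M\rho$.
\end{proof}

\begin{lemma}[Independence]\label{lem:indep}
Let $\Sigma$ be a set of roles and atoms. For each state $x$ of a model, let
$\beta_x$ be a satisfiable sentence over $\Sigma$. By adding states, and
changing only the interpretation of $\Sigma$ at the old states, we can make each
old state $x$ satisfy $\beta_x$. In particular, satisfiable sentences that share
no roles or atoms have a satisfiable conjunction.
\end{lemma}

\section{Width}

We first determine which contexts can arise.

\begin{definition}
The \emph{conflict number} $m\in\NN\cup\{\infty\}$ of $\Lambda$ is the supremum
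of the sizes of minimal unsatisfiable finite sets of fixpoint-free conjunctive
sentences. If there are no such sets, then $m=0$ and we call $\Lambda$
\emph{consistent}. A context is \emph{admissible} if all its minimal members
have size at most $m$.
\end{definition}

By Lemma~\ref{lem:collage} and induction on modal depth, $\Lambda$ is consistent
iff $\Gamma\nvdash_\emptyset\bot$ for all $\Gamma$. In this case only the empty
context is admissible. Our examples are consistent as long as negated atoms are
absent.

For an upset $\rho$, let $\rho^{\le k}$ be the upset generated by the members of
$\rho$ of size at most $k$. We call $\rho$ \emph{$k$-generated} if
$\rho=\rho^{\le k}$. Algorithms represent such upsets by their minimal members.

\begin{lemma}\label{lem:realize}
A context is admissible iff it is realized by fixpoint-free conjunctive
sentences. These can be chosen to avoid any finite set of roles and atoms. For
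each $k$ there is $d_0$ such that admissible $k$-generated contexts have
realizations of modal depth at most $d_0$ that are computable in polynomial
time.
\end{lemma}

\begin{definition}[Width]\label{def:width}
The \emph{width} of $\Lambda$ is the least $k$ such that, for all $W$, $\Gamma$,
$\M$, $\rho$ and all admissible $U$,
\begin{align}
\Gamma\vdash_U\M\rho&\implies\Gamma\vdash_U\M\rho^{\le k},\label{w1}\\
\Gamma\vdash_U\bot&\implies\Gamma\vdash_{U^{\le k}}\bot.\label{w2}
\end{align}
If there is no such $k$, the width is infinite.
\end{definition}

The converse implications always hold, since consequence is monotone in $\rho$
and in $U$. For consistent $\Lambda$, the definition just says that terms with
more than $k$ variables can be deleted from the disjunctive normal form of
$\rho$ in any one-step consequence $\M\rho$. Our lower bounds rest on the fact
that a failure of~\eqref{w1} or~\eqref{w2} can be attributed to a single large
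set.

\begin{definition}
A \emph{switch} consists of a non-consequence $\Gamma\nvdash_U g$, a
countermodel $t$ for it, and a nonempty set $S\in D_U$, subject to one of the
following conditions.
\begin{itemize}
\item \emph{Goal switch:} $g=\M\rho$, the family $\rho\cup\{S\}$ is an upset,
and $\Gamma\vdash_U\M(\rho\cup\{S\})$.
\item \emph{Conflict switch:} $U\cup\{S\}$ is an upset, and
$\Gamma\vdash_{U\cup\{S\}}g$.
\end{itemize}
The \emph{size} of the switch is $|S|$.
\end{definition}

\begin{lemma}\label{lem:switch}
If $\Gamma\vdash_U\M\rho$ but $\Gamma\nvdash_U\M\rho^{\le k}$, there is a goal
switch of size greater than $k$ with context $U$. If $\Gamma\vdash_U g$ but
$\Gamma\nvdash_{U^{\le k}}g$, there is a conflict switch of size greater than
$k$ with goal $g$.
\end{lemma}

\begin{proof}
Delete the members of $\rho\setminus\rho^{\le k}$ from $\rho$ one at a time, in
order of increasing size. They all have more than $k$ elements, and every
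intermediate family is an upset. Let $S$ be the first set whose deletion
destroys the consequence. Then $S\in D_U$, since members of $U$ do not affect
satisfaction. For the second claim, do the same with $U$.
\end{proof}

\begin{example}\label{ex:width}\leavevmode
\begin{enumerate}
\item Let $\Lambda$ be consistent. If it contains the relational $\Box$, or
$[\emptyset]$, $\langle N\rangle$ or $L_1$, then its width is infinite. For each
of these operators we have $\{\M a:a\in W\}\vdash_\emptyset\M\{W\}$, whereas
$\M\emptyset$ does not follow.

\item Consider monotone logic with $\Box$, $\Diamond$ and negated atoms. Let
$\mathfrak N$ be the upward closed family on $D_U$ generated by the extensions
of those $a$ with $\Box a\in\Gamma$. Inspecting $\mathfrak N$ shows that
$\Gamma\vdash_U\bot$ iff $\Gamma$ contains complementary nullary operators, or
formulas $\Box a,\Diamond b$ with $\{a,b\}\in U$. It also shows that otherwise
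$\Gamma\vdash_U\Box\rho$ iff $\{a\}\in\rho\cup U$ for some $\Box a\in\Gamma$.
The case of $\Diamond$ is symmetric, and a nullary goal follows only if it
occurs in $\Gamma$. So the width is at most $2$, and it is $1$ without negated
atoms. Seriality amounts to adding $\Box\top$ and $\Diamond\top$ to $\Gamma$ and
does not change these bounds.

\item In graded logic, $\Gamma\vdash_\emptyset\Diamond_l\rho$ iff
$\{a\}\in\rho$ for some $\Diamond_j a\in\Gamma$ with $j\ge l$. If there is no
such formula, we obtain a countermodel by putting multiplicity $l$ on $W$ and
adding $\infty$ on $\{a\}$ for each $\Diamond_j a\in\Gamma$ with $j\ge l$. So
$\{\Diamond_j:j\in\NN\}$ has width $1$.

\item Let $\Lambda=\{L_p\}$ with $p<1$. For small $\varepsilon>0$, put mass
$p-\varepsilon$ on $W$, add mass $\varepsilon$ on $\{a\}$ for each
$L_pa\in\Gamma$, and put the remaining mass on $\emptyset$. This distribution
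satisfies $\Gamma$. It satisfies $L_p\rho$ only if $\rho$ contains $\emptyset$
or one of these singletons, and in that case
$\Gamma\vdash_\emptyset L_p\rho$. So the width is $1$.

\item Two thresholds $p>q$ give infinite width. Let $\Gamma=\{L_pa:a\in W\}$ and
$\rho=\{B:|B|>(p-q)|W|\}$. Any distribution satisfying $\Gamma$ has
\[p|W|\le\mathbb E|B|\le\Pr(\rho)\,|W|+(p-q)|W|,\]
so $\Gamma\vdash_\emptyset L_q\rho$. But $\rho^{\le k}=\emptyset$ when $W$ is
large.

\item Contexts matter: $L_{1/2}$ with negated atoms has infinite width. Since
$m\ge2$, we can realize the context generated by the edges of an odd cycle by a
family $(\alpha_a)$. The formulas $L_{1/2}\alpha_a$ are jointly unsatisfiable,
as every state satisfies fewer than half of the $\alpha_a$. They become
satisfiable when one is dropped, as paths are bipartite. Hence $m=\infty$.
Now~\eqref{w2} fails for $\Gamma=\{L_{1/2}a:a\in W\}$ and
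$U=\{B:|B|\ge|W|/2\}$ whenever $|W|>2k$.
\end{enumerate}
\end{example}

\section{Greatest Fixpoints}

By \emph{fixpoint subsumption} we mean the problem of deciding $\phi\sub\psi$
for conjunctive sentences $\phi$ and $\psi$. \emph{Depth-$d$ subsumption} is its
restriction to fixpoint-free sentences of modal depth at most $d$. The
\emph{exponential time hypothesis} (ETH) states that for some $\varepsilon>0$,
3SAT in $n$ variables cannot be decided in time $O(2^{\varepsilon n})$
\cite{IP01}. Our main result is the following.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item If $\Lambda$ has finite width, then for some $d$, fixpoint subsumption is
polynomial-time Turing reducible to depth-$d$ subsumption.
\item If $\Lambda$ has infinite width, then fixpoint subsumption is not in \PT{}
unless ETH fails.
\end{enumerate}
Hence, under ETH, fixpoint subsumption is in \PT{} iff the width is finite and
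depth-$d$ subsumption is in \PT{} for every $d$. If $\Lambda$ is consistent,
then $d=1$ suffices, and both claims also hold with a single role.
\end{theorem}

\begin{proof}[Proof of (i) (Sketch)]
Put both sentences into one normal form over $V$. By the collage lemma, the
unsatisfiable subsets of $V$ form the least fixpoint of an operator defined by
one-step consequence. Likewise, the upsets $\{B:B\sub y\}$, for $y\in V$, form
the greatest fixpoint of a second operator. If the width is at most $k$, both
fixpoints are determined by their members of size at most $k$, and these can be
computed with polynomially many one-step queries. Each query can be expressed as
a subsumption of bounded depth.
\end{proof}

For the lower bound, we use a switch of size $k$ to advance $k$ counters
simultaneously. Fix a goal switch with admissible context $U$ and
$S=\{s_1,\dots,s_k\}$, and put $\rho^+=\rho\cup\{S\}$. Since $\rho$ is an upset
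not containing $S$, the set $S$ is minimal in $\rho^+$. We work with one
distinguished role. Let $(\beta_a)$ realize $U$ without using that role, with
$\beta_a=\top$ if $U=\emptyset$. Take a fresh atom $p_F$ for each
$F\in\Pow W\setminus\rho^+$, and put
\[
\delta=\bigwedge_F p_F,\qquad
c_a=\beta_a\land\bigwedge_{F\not\ni a}p_F,\qquad
\Nx\theta=\M(\delta\land\theta).
\]
A set $B$ lies in $\rho^+$ iff it is contained in no $F$, that is, iff the $c_a$
with $a\in B$ together assert all the $p_F$.

Let $L$ be a finite set of further fresh atoms, and for $1\le i\le k$ let
$\ell_i:\NN\to\Pow L$ have period $q_i$. Consider the greatest solution of the
following system, where the second index of $x_{i,j}$ is taken modulo $q_i$:
\begin{align*}
h&=\bigwedge L\land\bigwedge_{\Sp a\in\Gamma}\Sp(h\land c_a),\\
x_{i,j}&=\bigwedge\ell_i(j)\land
\bigwedge_{\Sp s_i\in\Gamma}\Sp(x_{i,j+1}\land c_{s_i})\land
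\bigwedge_{\Sp a\in\Gamma,\ a\notin S}\Sp(h\land c_a).
\end{align*}
Put $X_j=\bigwedge_i x_{i,j}$ and $\ell(j)=\bigcup_i\ell_i(j)$.

\begin{lemma}[Chain lemma]\label{lem:chain}\leavevmode
\begin{enumerate}
\item $X_j\sub\Nx(X_{j+1}\lor h)$ and $h\sub\Nx h$.
\item There is a model with states $z_0,z_1,\dots$ such that $z_j\models X_j$,
the atoms from $L$ true at $z_j$ are exactly those in $\ell(j)$, and
$z_j\models\Nx\theta$ implies $z_{j+1}\models\theta$ for every sentence
$\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\theta_{s_i}=x_{i,j+1}$, and $\theta_a=h$ for $a\notin S$. A state
satisfying $X_j$ satisfies $\Sp(\theta_a\land c_a)$ for all $\Sp a\in\Gamma$.
The map $\tau(z)=\{a:z\models\theta_a\land c_a\}$ takes values in $D_U$, by the
choice of the $\beta_a$. Suppose that $\tau(z)\in\rho^+$. Then
$z\models\delta$. If $\tau(z)\not\subseteq S$, then $z\models h$. Otherwise
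$\tau(z)=S$ by minimality, and $z\models X_{j+1}$. Now apply
Lemma~\ref{lem:transfer}(i) to $\Gamma\vdash_U\M\rho^+$. For the second claim,
take $\theta_a=h$ for all $a$ and use $\emptyset\notin\rho^+$.

(ii) Take states $z_j$ of \emph{type} $S$ for $j\in\NN$, and a state $w_B$ of
type $B$ for each $B\in D_U$. Let $p_F$ hold at a state iff its type is not
contained in $F$. Let all atoms of $L$ hold at $w_B$, and exactly those of
$\ell(j)$ at $z_j$. Put $f(B)=w_B$, and let $f_j$ agree with $f$ except that
$f_j(S)=z_{j+1}$. The transitions are $\xi(w_B)=Tf(t)$ and $\xi(z_j)=Tf_j(t)$.
By Lemma~\ref{lem:indep}, we can extend the model so that every state of type
$B$ satisfies $\beta_B$.

Assign to $h$ the set of all $w_B$, and to $x_{i,j}$ this set together with all
$z_{j'}$ with $j'\equiv j\pmod{q_i}$. Since $t$ satisfies $\Gamma$, this is a
post-fixpoint of the system, so $z_j\models X_j$. If
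$z_{j+1}\not\models\theta$, then
$f_j^{-1}[\Sem{\delta\land\theta}]\subseteq\rho^+\setminus\{S\}=\rho$. Since $t$
refutes $\M\rho$, the state $z_j$ then refutes $\Nx\theta$.
\end{proof}

Let $\mathrm{Cyc}_k$ be the following problem. Given nonempty binary words
$u_1,\dots,u_k$ of total length $n$, each read periodically as a map
$\NN\to\{0,1\}$, decide whether $u_1(j)=\dots=u_k(j)=1$ for some $j$. The next
lemma is a routine variant of known bounds for unary
automata~\cite{SM73,FK17}.

\begin{lemma}\label{lem:cyc}
Under ETH, there is no constant $c$ such that every $\mathrm{Cyc}_k$ is
decidable in time $O(n^c)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By Lemma~\ref{lem:cyc}, it suffices to reduce each $\mathrm{Cyc}_k$, or its
complement, to fixpoint subsumption in time $O(n^2)$. The hidden constant may
depend on $k$, so we may build a switch into the reduction, however large it is.
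Any switch of size at least $k$ will do, as we can pad the instance with copies
of the word $1$.

Since~\eqref{w1} and~\eqref{w2} are monotone in $k$, one of them fails for all
$k$. If~\eqref{w1} does, Lemma~\ref{lem:switch} provides arbitrarily large goal
switches with admissible contexts. Take $L=\{p\}$, and let $p\in\ell_i(j)$ iff
$u_i(j)=0$. Then
\[X_0\sub\nu y.\,(p\land\Nx y)\iff p\in\ell(j)\text{ for all }j.\]
Indeed, if the right side holds, the union of the extensions of $h$ and the
$X_j$ is a post-fixpoint of $y=p\land\Nx y$, by Lemma~\ref{lem:chain}(i). If the
left side holds, then by Lemma~\ref{lem:chain}(ii) every $z_j$ satisfies the
fixpoint formula, and hence $p$. This gives the reduction.

Failure of~\eqref{w2} is possible only for inconsistent $\Lambda$. That case is
treated in the appendix.
\end{proof}

The logics in Example~\ref{ex:width}(ii) and~(iii) are not
convex~\cite[\S4]{GS14}. The descriptions given there answer the one-step
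queries of our algorithm in polynomial time, so we obtain:

\begin{corollary}\label{cor:new}
Subsumption is in \PT{} for conjunctive game logic over arbitrary monotone
frames, even with negated atoms. It is also in \PT{} for conjunctive graded
logic with all $\Diamond_j$, numbers in binary, and greatest fixpoints.
\end{corollary}

The graded case is closely related to the results of Haase and
Lutz~\cite{HL08} on cyclic TBoxes.

\begin{remark}\label{rem:eth}
Some assumption is to be expected in Theorem~\ref{thm:main}(ii), since for \FL{}
the problem is in \textsc{PSpace}~\cite{Baader96}. Nor can the conclusion be
replaced by NP- or coNP-hardness, unless NP has quasipolynomial algorithms. To
see this, take monotone neighbourhood operators $\Box_j,\Box'_j$ for $j\ge1$,
subject only to $\Box_ja_1\land\dots\land\Box_ja_j\sub
\Box'_j(a_1\land\dots\land a_j)$, and give them names of length $2^j$. The width
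is infinite. But an input of length $n$ only uses operators with
$j\le\log_2 n$. For these, a one-step goal $\M\rho$ follows from $\Gamma$ iff it
follows by monotonicity and at most one instance of the above law. So our
algorithm, with $k=\lceil\log_2n\rceil$, takes time $n^{O(\log n)}$.
\end{remark}

\section{Weakly Simulation-Initial Models}

We recall some notions and facts from~\cite{GS14}. A relation $R$ between models
with transitions $\xi_r$ and $\zeta_r$ is a \emph{simulation} if, whenever
$xRy$, all atoms of $x$ hold at $y$, and $\xi_r(x)\in\Sem\M(A)$ implies
$\zeta_r(y)\in\Sem\M(R[A])$. Simulations preserve positive sentences. A pointed
model of $\phi$ is \emph{wsi} if every pointed model of $\phi$ simulates it. It
is then a \emph{materialization}: it satisfies exactly the positive sentences
that subsume $\phi$.

At the one-step level the two notions coincide~\cite[\S4]{GS14}. Thus $\Lambda$
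\emph{admits one-step wsi models} iff for every $\Gamma$ over $W$ there is
$t_\Gamma\in T\Pow W$ that satisfies exactly those $\M\rho$ with
$\Gamma\vdash_\emptyset\M\rho$. Such a $\Lambda$ is consistent. The main theorem
of~\cite{GS14} assumes \emph{$k$-boundedness}, meaning that $t_\Gamma$ can be
chosen in the image of $T\{B:|B|\le k\}$. Then $t_\Gamma$ cannot distinguish
$\M\rho$ from $\M\rho^{\le k}$, so the width is at most $k$. Only this
consequence is needed.

\begin{theorem}\label{thm:size}
Let $\Lambda$ admit one-step wsi models, and let $k\ge1$.
\begin{enumerate}
\item If the width is at most $k$, every conjunctive sentence in normal form
with $n$ variables has a wsi model with at most $1+\sum_{i\le k}\binom ni$
states.
\item If the width is at least $k$, there are conjunctive sentences with $O(n)$
symbols and one role all of whose materializations have at least $n^k$ states.
\end{enumerate}
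In particular, conjunctive sentences have polynomial-size wsi models iff the
width is finite.
\end{theorem}

\begin{proof}
(i) Let the sentence be $x_0\in V$. The states are the sets $B\subseteq V$ with
$|B|\le k$, together with one extra state $*$. Let $f$ map each such $B$ to
itself and every larger subset of $V$ to $*$. Give $B$ the atoms $\At(B)$ and
the transitions $Tf(t_{\Gamma^r_B})$. Give $*$ the atoms $\At(V)$, and as
transitions the images of $t_{\Gamma^r_V}$ under the constant map to $*$. The
valuation $x\mapsto\{B:x\in B\}\cup\{*\}$ is a post-fixpoint, so
$\{x_0\}\models x_0$.

Given another model with transitions $\zeta_r$, put $BRz$ iff $z\models B$, and
relate $*$ to nothing. We show that $R$ is a simulation. It clearly preserves
atoms. Let $BRz$ and $\xi_r(B)\in\Sem\M(A)$, and let $\rho$ be the upward
closure of $f^{-1}[A]$. Then $t_{\Gamma^r_B}$ satisfies $\M\rho$. Hence
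$\Gamma^r_B\vdash_\emptyset\M\rho$, and so
$\Gamma^r_B\vdash_\emptyset\M\rho^{\le k}$. Every member of $\rho^{\le k}$
contains a member of $A\setminus\{*\}$. Lemma~\ref{lem:transfer}(i), with
$\tau(z')=\{x\in V:z'\models x\}$, therefore gives
$\zeta_r(z)\in\Sem\M(R[A])$.

(ii) Lemma~\ref{lem:switch} gives a goal switch of size at least $k$ with empty
context. Let $q_i$ be the least power of the $i$-th prime that is at least $n$.
Apply the chain construction with $L=\{e_{i,j}:0\le j<q_i\}$ and
$\ell_i(j)=\{e_{i,\,j\bmod q_i}\}$. Then $X_0$ has $O(n)$ symbols, and $\ell$
takes at least $n^k$ values by the Chinese remainder theorem.

We claim that for each $J$, a materialization of $X_0$ has a state whose atoms
from $L$ are exactly $\ell(J)$. By Lemma~\ref{lem:chain}(i), its root satisfies
$\Nx^J\bigwedge\ell(J)$. If there were no such state, the root would also
satisfy $\Nx^J\bigvee(L\setminus\ell(J))$, so this formula would subsume $X_0$.
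This contradicts Lemma~\ref{lem:chain}(ii).
\end{proof}

\begin{example}\label{ex:size}\leavevmode
\begin{enumerate}
\item Finite width is strictly weaker than boundedness. For $p<1$, the
distribution in Example~\ref{ex:width}(iv) is a one-step wsi model, so $\{L_p\}$
has wsi models with at most $n+2$ states. But $\{L_p\}$ is not $k$-bounded for
any $k$, since every model of $\{L_pa:a\in W\}$ has a successor satisfying at
least $p|W|$ variables.
\item Serial monotone logic is shown to be $2$-bounded in~\cite{GS14}, which
gives quadratically many states. Its width is $1$, so $n+2$ states suffice.
\item Coalition logic without $[\emptyset]$ and $\langle N\rangle$ is
$|N|$-bounded~\cite[\S5]{GS14}. Its width is exactly $|N|$, since the formulas
$[\{i\}]a_i$ for $i\in N$ entail $[N]\bigwedge_ia_i$ but not $[N]\bot$. So the
worst-case size of its smallest wsi models is $\Theta(n^{|N|})$.
\end{enumerate}
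\end{example}

\section{General TBoxes}

A \emph{general TBox} is a finite set of inclusions $\chi\sub\phi$ between
sentences, with $\chi$ positive and $\phi$ conjunctive. \emph{TBox subsumption}
asks whether $\Sem{\phi_0}\subseteq\Sem{\chi_0}$ in all models that satisfy
these inclusions, where $\phi_0$ is conjunctive and $\chi_0$ is positive. We
treat two settings at once.
\begin{itemize}
\item In the \emph{plain setting}, $\Lambda$ is consistent, and only the empty
context is \emph{allowed}.
\item In the \emph{$\bot$-setting}, $\Lambda$ is arbitrary, TBoxes may also
contain inclusions $\chi\sub\bot$, and all contexts are allowed.
\end{itemize}
This covers all cases, since $\bot$ is definable when $\Lambda$ is inconsistent.

\begin{definition}
Put $\bot^{\le k}=\bot$ and $(\M\rho)^{\le k}=\M\rho^{\le k}$. The \emph{TBox
width} is the least $k$ such that $\Gamma\vdash_Ug$ implies
$\Gamma\vdash_{U^{\le k}}g^{\le k}$ for all $\Gamma$, $g$ and allowed $U$. We
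call $\Lambda$ \emph{convex} if, for every $\Gamma$ and allowed $U$, any finite
nonempty set of goals that have countermodels has a common countermodel.
\end{definition}

In the plain setting, the TBox width is just the width, and $\Lambda$ is convex
if it admits one-step wsi models.

\begin{theorem}\label{thm:tbox}
The following hold in both settings.
\begin{enumerate}
\item If $\Lambda$ is convex and has TBox width at most $k$, where $k\ge1$, then
TBox subsumption is polynomial-time Turing equivalent to deciding
$\Gamma\vdash_Ug$ for allowed $U=U^{\le k}$ and $g=g^{\le k}$.
\item If $\Lambda$ is not convex, then TBox subsumption is coNP-hard.
\item If the TBox width is infinite, then TBox subsumption is not in \PT. This
holds unconditionally in the plain setting, and under ETH in the $\bot$-setting.
\end{enumerate}
The lower bounds use neither fixpoints nor disjunction.
\end{theorem}

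\begin{proof}[Proof (Sketch)]
For (i), we saturate the consequences of all sets of at most $k$ atoms.
Convexity turns the result into a model. For (ii), we use one copy of a convexity
violation for each propositional variable. For (iii), a switch of size $k$
transports $k$ registers of logarithmic length along a role, and inclusions
carry acceptance back. Arbitrarily large goal switches thus simulate every
alternating logspace machine, by reductions whose degree does not depend on the
machine. A polynomial algorithm would then contradict the time hierarchy
theorem. The same works for conflict switches, except for those that produce a
contradiction, where we use Lemma~\ref{lem:cyc} instead.
\end{proof}

\begin{corollary}\label{cor:tbox}
Assume $\PT\ne\mathrm{NP}$. In the plain setting, TBox subsumption is in \PT{}
iff $\Lambda$ is convex, has finite width, and has its depth-$1$ subsumption
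problem in \PT.
\end{corollary}

\begin{proof}
Depth-$1$ subsumption is a special case of TBox subsumption. Conversely, the
one-step problem in Theorem~\ref{thm:tbox}(i) reduces to it, by the last part of
the proof of Theorem~\ref{thm:main}(i).
\end{proof}

\begin{example}\leavevmode
\begin{enumerate}
\item Every logic with $k$-bounded one-step wsi models and tractable one-step
consequence remains tractable over general TBoxes without $\bot$.
By~\cite[\S5]{GS14}, this includes serial monotone logic and the conjunctive
alternating-time $\mu$-calculus without $[\emptyset]$ and $\langle N\rangle$.
Adding either of these two operators takes the latter problem out of \PT.
\item For a nonempty set of probabilistic operators, TBox subsumption in the
plain setting is in \PT{} iff the set is $\{L_p\}$ for some $p<1$. This follows
from Example~\ref{ex:width} and needs no complexity assumption. Under ETH the
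same sets are the tractable ones for fixpoint subsumption. In the
$\bot$-setting even $\{L_p\}$ has infinite TBox width, as the contexts
$\{B:|B|\ge p|W|\}$ show. (The hardness results for single thresholds
in~\cite{GJLS11} concern a different, two-dimensional semantics.)
\end{enumerate}
\end{example}

\begin{remark}
Theorem~\ref{thm:tbox}(ii) does not extend to a single role unless
$\PT=\mathrm{NP}$. Let $T$ be constant with value $\{0,1,2\}$, and take two
nullary operators interpreted by $\{0,2\}$ and $\{1,2\}$. This logic is
consistent and not convex. With one role, TBox subsumption is decided by three
runs of forward chaining in a one-state model.
\end{remark}

\section{Conclusions}

Whether recursion preserves tractability in a conjunctive modal logic depends on
how many arguments a one-step inference must combine. Measuring this by the
width, we have shown that
\begin{itemize}
\item under ETH, greatest fixpoints are tractable iff the width is finite and
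reasoning at each bounded depth is tractable;
\item where one-step wsi models exist, a positive finite width is the optimal
exponent in the size of wsi models, and infinite width excludes polynomial size;
\item convexity, which is not needed for subsumption between conjunctive
sentences, becomes necessary over general TBoxes.
\end{itemize}
With all Boolean connectives, coalgebraic reasoning over general TBoxes has a
generic \textsc{ExpTime} bound under suitable one-step assumptions~\cite{KPS},
and satisfiability in the alternation-free monotone $\mu$-calculus is
NP-complete~\cite{HS20}. A variant of width that also counts negated arguments
might explain this difference. Classifications by Boolean connectives are
surveyed in~\cite{BCGM26}.

We have not treated polyadic modalities or least fixpoints. It also remains open
how to classify inconsistent logics, or non-convex logics over general TBoxes,
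when the number of roles is bounded.

\appendix
\section{Appendix: Remaining Proof Details}

\subsection*{Proof of Lemma~\ref{lem:indep}}

For each old state $x$, add a disjoint model $C_x$ with a state
$u_x\models\beta_x$, and copy the $\Sigma$-atoms and $\Sigma$-transitions of
$u_x$ to $x$. The map that sends each old $x$ to $u_x$ and fixes the new states
is a morphism, with respect to $\Sigma$, onto the disjoint union of the $C_x$.
Hence $x\models\beta_x$. The inclusion of the original model is a morphism with
respect to the roles and atoms outside $\Sigma$, which gives the last
claim.\qed

\subsection*{Proof of Lemma~\ref{lem:realize}}

If fixpoint-free conjunctive sentences $\alpha_a$ realize $U$ and $E$ is minimal
in $U$, then the $\alpha_a$ with $a\in E$ are distinct and form a minimal
unsatisfiable set. So $|E|\le m$.

Conversely, there is a minimal unsatisfiable set of every finite size $l$ with
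$1\le l\le m$: take one of size at least $l$ and conjoin some of its members.
Given an admissible $U$, choose for each minimal $E\in U$ a copy
$(\gamma_{E,a})_{a\in E}$ of such a set, over fresh roles and atoms. Put
$\alpha_a=\bigwedge_{E\ni a}\gamma_{E,a}$. By Lemma~\ref{lem:indep}, $\alpha_B$
is unsatisfiable iff $B$ contains some $E$. For $k$-generated contexts we only
need copies of at most $k$ fixed sets, which gives the bounds on depth and
time.\qed

\subsection*{Proof of Theorem~\ref{thm:main}(i)}

Let the width be at most $k\ge1$, and call sets of size at most $k$
\emph{small}. We are given a normal form over $V$, with $|V|=n$, and must decide
whether $x_0\sub y_0$. Let $U$ be the context realized by the variables, and put
$\rho_y=\{B\subseteq V:B\sub y\}$.

\emph{Unsatisfiable sets.} For a context $U'$, define the context
\[\Phi(U')=\{B:\Gamma^r_B\vdash_{U'}\bot\text{ for some }r\}.\]
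The map $\Phi$ is monotone. Since each variable is equivalent to its body,
Lemma~\ref{lem:collage} gives $\Phi(U)=U$. Moreover, $\Phi(U')\subseteq U'$
implies $U\subseteq U'$. Indeed, we can then make $D_{U'}$ into a model by giving
each $B$ the atoms $\At(B)$ and transitions that satisfy the $\Gamma^r_B$. By
coinduction, the state $B$ satisfies all variables in $B$, so $B\notin U$.

Put $U_0=\emptyset$ and $U_{i+1}=\Phi(U_i)^{\le k}$. This is an increasing
sequence of $k$-generated subfamilies of $U$, so it reaches a limit $U_*$ within
$(n+1)^k$ steps. If $(\alpha_x)$ realizes $U_i$, then by Lemma~\ref{lem:collage}
the bodies of the variables, with each $x$ replaced by $\alpha_x$, realize
$\Phi(U_i)$. Truncation preserves admissibility. By induction and
Lemma~\ref{lem:realize}, all $U_i$ and $\Phi(U_i)$ are therefore admissible.
Now~\eqref{w2} gives
\[\Phi(\Phi(U_*))=\Phi(\Phi(U_*)^{\le k})=\Phi(U_*).\]
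Thus $U\subseteq\Phi(U_*)\subseteq\Phi(U)=U$. It follows that $U=\Phi(U_*)$ is
admissible and that $U^{\le k}=U_*$. From $U_*$ we can compute in polynomial
time a realization $(\beta_x)$ of $U$ of depth at most $d_0+1$, with $d_0$ as in
Lemma~\ref{lem:realize}. If $\Lambda$ is consistent, then $U=\emptyset$; we skip
this phase and take $\beta_x=\top$.

\emph{Subsumers.} For a tuple $\sigma=(\sigma_y)_{y\in V}$ of upsets, let
$\Psi(\sigma)_y$ be the upset
\[
U\cup\{B:\At(\{y\})\subseteq\At(B),\text{ and }
\Gamma^r_B\vdash_U\M\sigma_{y'}\text{ for all $r$ and }
\M y'\in\Gamma^r_{\{y\}}\}.
\]
The map $\Psi$ is monotone, and $\Psi(\rho)=\rho$ by Lemma~\ref{lem:collage}.
Moreover, $\sigma\subseteq\Psi(\sigma)$ implies $\sigma\subseteq\rho$. To see
this, take any model and put $\tau(z)=\{x\in V:z\models x\}\in D_U$. By
Lemma~\ref{lem:transfer}(i), the valuation $y\mapsto\tau^{-1}[\sigma_y]$ is a
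post-fixpoint of the system. If $B\in\sigma_y$ and $z\models B$, then
$\tau(z)\in\sigma_y$, and so $z\models y$.

By~\eqref{w1} we have $\Psi(\sigma)=\Psi(\sigma^{\le k})$, with truncation
applied componentwise. Put $\sigma^0_y=\Pow V$ and
$\sigma^{i+1}=\Psi(\sigma^i)^{\le k}$. This sequence decreases and reaches a
limit $\sigma^*$ within $n(n+1)^k$ steps. By induction,
$\rho^{\le k}\subseteq\sigma^i$ for all $i$. Also
$\sigma^*\subseteq\Psi(\sigma^*)$, so $\sigma^*\subseteq\rho$. Hence
$\sigma^*=\rho^{\le k}$, and $x_0\sub y_0$ iff $\{x_0\}\in\sigma^*_{y_0}$.

\emph{One-step queries.} Each round only examines small sets $B$, so there are
polynomially many queries. In the first phase they have the form
$\Gamma\vdash_{U_i}\bot$. By Lemma~\ref{lem:collage}, this is equivalent to
$\bigwedge_{\Sp x\in\Gamma}\Sp\alpha_x\sub q$, where $(\alpha_x)$ is the
realization of $U_i$ from Lemma~\ref{lem:realize} and $q$ is a fresh atom.

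In the second phase the queries have the form $\Gamma\vdash_U\M\sigma$ for a
$k$-generated upset $\sigma$. Take a fresh atom $p_F$ for each small
$F\notin\sigma$, and consider the subsumption
\[
\bigwedge_{\Sp x\in\Gamma}\Sp\Bigl(\beta_x\land\bigwedge_{F\not\ni x}p_F\Bigr)
\ \sub\ \M\bigwedge_Fp_F.
\]
By Lemma~\ref{lem:collage}, it holds iff $\Gamma\vdash_U\M\sigma'$, where
$\sigma'$ consists of the sets contained in no $F$. The upsets $\sigma$ and
$\sigma'$ have the same small members, so by~\eqref{w1} this is equivalent to
$\Gamma\vdash_U\M\sigma$. All these subsumptions have polynomial size and depth
at most $d_0+2$. In the consistent case they have depth $1$ and use one
role.\qed

\subsection*{Proof of Lemma~\ref{lem:cyc}}

Suppose that $c\ge1$ is such a constant, and fix $l$. Split the $v$ variables of
a 3CNF into $l$ blocks of at most $b=\lceil v/l\rceil$ variables. Let $q_i$ be
the least power of the $i$-th prime with $q_i\ge2^b$. A number $j$ encodes the
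assignment whose $i$-th block is read from the last $b$ bits of $j\bmod q_i$. By
the Chinese remainder theorem, every assignment is encoded.

For each triple $(i_1,i_2,i_3)$ of blocks, form a word of length
$q_{i_1}q_{i_2}q_{i_3}$. Its $j$-th letter is $1$ iff the assignment encoded by
$j$ satisfies all clauses whose variables lie in these blocks. The resulting
instance of $\mathrm{Cyc}_{l^3}$ has length $O(2^{3v/l})$ and is positive iff
the 3CNF is satisfiable. So 3SAT is decidable in time $2^{3cv/l}v^{O(1)}$ for
every $l$, contradicting ETH.\qed

\subsection*{Proof of Theorem~\ref{thm:main}(ii), remaining case}

Suppose that~\eqref{w2} fails for all $k$. Then admissible contexts have
arbitrarily large minimal members, so $m=\infty$ and every context is
admissible. By Lemma~\ref{lem:switch}, there are arbitrarily large conflict
switches with goal $\bot$. Fix one, with $S=\{s_1,\dots,s_k\}$. Let $(\beta_a)$
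realize $U$, and let $\{\gamma_1,\dots,\gamma_k\}$ be a minimal unsatisfiable
set. Choose these two families over disjoint sets of roles and atoms, both
avoiding one distinguished role. Given $u_1,\dots,u_k$, let $\gamma_{i,j}$ be
$\gamma_i$ if $u_i(j)=1$, and $\top$ otherwise. With $j$ taken modulo $|u_i|$,
put
\begin{equation}\label{eq:conflict}
x_{i,j}=\gamma_{i,j}\land
\bigwedge_{\Sp s_i\in\Gamma}\Sp(x_{i,j+1}\land\beta_{s_i})\land
\bigwedge_{\Sp a\in\Gamma,\ a\notin S}\Sp\beta_a,
\end{equation}
and let $X_j=\bigwedge_ix_{i,j}$. We claim that $X_0$ is unsatisfiable, that is,
subsumed by a fresh atom, iff the instance of $\mathrm{Cyc}_k$ is positive.

If $u_i(J)=1$ for all $i$, then $X_J$ is unsatisfiable. Suppose that $X_{j+1}$
is unsatisfiable. Put $\theta_{s_i}=x_{i,j+1}$, and $\theta_a=\top$ for
$a\notin S$. In any model, $\tau(z)=\{a:z\models\theta_a\land\beta_a\}$ avoids
$U\cup\{S\}$. Since $\Gamma\vdash_{U\cup\{S\}}\bot$, it follows that $X_j$ is
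unsatisfiable. By downward induction, so is $X_0$.

If the instance is negative, take states $(j,B)\in\NN\times D_U$, and let the
transition at $(j,B)$ be the image of $t$ under $B'\mapsto(j+1,B')$. Each
formula $\beta_B\land\bigwedge_i\gamma_{i,j}$ is satisfiable, so by
Lemma~\ref{lem:indep} we can make it true at $(j,B)$. The valuation
$x_{i,j}\mapsto\{(j',B):j'\equiv j\pmod{|u_i|}\}$ is then a post-fixpoint, and
$X_0$ is satisfiable.\qed

\subsection*{Proof of Theorem~\ref{thm:tbox}(i)}

We first reduce the one-step problem to TBox subsumption. Given $\Gamma$, $U$
and $\M\rho$, take inclusions $\bigwedge E\sub\bot$ for minimal $E\in U$ and
$\bigwedge E\sub b$ for minimal $E\in\rho$, where $b$ is fresh. Ask whether
$\bigwedge\Gamma\sub\M b$. If $\Gamma\vdash_U\M\rho$, this holds by
Lemma~\ref{lem:transfer}(i). Otherwise it fails in the model on $D_U$ that
interprets $W$ canonically, interprets $b$ by $\rho\cap D_U$, and has a fixed
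countermodel as its transition everywhere. For the goal $\bot$, replace $\M b$
with a fresh atom. We now give the converse reduction.

\emph{Normalization.} Put $\phi_0$ and all right-hand sides other than $\bot$
into normal form. Regard the variables as fresh atoms, and replace each equation
by inclusions from the variable to the conjuncts of its body. Add
$\chi_0\sub b_0$ for a fresh atom $b_0$. By coinduction, the new atoms denote
subsets of the sentences they replace. Conversely, they can always be interpreted
by exactly these sentences. So the answer is unchanged.

Next, flatten the left-hand sides into one system of equations $y=\psi_y$ under
greatest fixpoint semantics, where $\psi_y$ is $\top$, $\bot$, an atom,
$y'\land y''$, $y'\lor y''$ or $\M^ry'$. Every inclusion now has the form
$a\sub\Sp^rb$, $y\sub a$ or $y\sub\bot$, and the query is $a_0\sub b_0$. Let $V$
be the set of atoms that occur.

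\emph{Saturation.} We first ignore running time. We maintain a context $U$ and
upsets $\sigma_a\subseteq\Pow V$ for $a\in V$. Initially $U=\emptyset$ and
$\sigma_a=\{B:a\in B\}$. In each round, put
\[
\Delta^r_B=\{\Sp b:\text{the TBox contains }a\sub\Sp^rb
\text{ for some $a$ with }B\in\sigma_a\}.
\]
Let $(\eta_y)$ be the greatest solution of the system in the lattice of upsets,
where $\top,\bot,\land,\lor$ are the lattice operations, an atom $a$ denotes
$\sigma_a$, and $\M^ry'$ denotes $\{B:\Delta^r_B\vdash_U\M\eta_{y'}\}$. Then make
the following additions simultaneously:
\begin{itemize}
\item for each inclusion $y\sub a$, add $\eta_y$ to $\sigma_a$;
\item for each inclusion $y\sub\bot$, add $\eta_y$ to $U$;
\item add to $U$ every $B$ such that $\Delta^r_B\vdash_U\bot$ for some $r$.
\end{itemize}
Stop when nothing changes or $\emptyset\in U$. Answer `yes' iff
$\{a_0\}\in\sigma_{b_0}\cup U$. In the plain setting $U$ stays empty, so in both
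settings only allowed contexts are used.

\emph{Soundness.} In a model of the TBox, let $\tau(z)$ be the set of atoms from
$V$ true at $z$. We claim that at all times $\tau(z)\notin U$, and that
$\tau(z)\in\sigma_a$ implies $z\models a$. This holds initially. If it holds
before a round, then $z\models\Sp^rb$ for all $\Sp b\in\Delta^r_{\tau(z)}$. By
Lemma~\ref{lem:transfer}(i), we have $\Delta^r_{\tau(z)}\nvdash_U\bot$, and
$y\mapsto\tau^{-1}[\eta_y]$ is a post-fixpoint of the system. Thus
$\tau^{-1}[\eta_y]\subseteq\Sem y$, and the additions preserve the claim. Hence
a positive answer is correct.

\emph{Completeness.} Suppose that the answer is negative, and consider the final
values. Define a model on $D_U$ in which $a$ holds on $\sigma_a\cap D_U$. For
$B\in D_U$ we have $\Delta^r_B\nvdash_U\bot$. By convexity, we can choose
$\xi_r(B)\in TD_U$ that satisfies $\Delta^r_B$ and refutes every $\M\rho$ such
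that $\M$ occurs in the input and $\Delta^r_B\nvdash_U\M\rho$. There are only
finitely many such goals. The inclusions $a\sub\Sp^rb$ hold by construction.

Let $E_y$ be the upward closure in $\Pow V$ of the extension of $y$ in this
model. Then $(E_y)$ is a post-fixpoint of the system defining $(\eta_y)$. For
propositional equations this is clear. If $\psi_y=\M^ry'$ and $B\models y$, then
$\xi_r(B)$ satisfies $\M E_{y'}$. Hence $\Delta^r_B\vdash_U\M E_{y'}$, and the
same holds for supersets of $B$. It follows that $\Sem y\subseteq\eta_y$, so the
remaining inclusions hold too. The state $\{a_0\}$ satisfies $a_0$ but not
$b_0$.

\emph{Running time.} By the width bound and monotonicity, $\Gamma\vdash_Ug$ iff
$\Gamma\vdash_{U^{\le k}}g^{\le k}$. Consequently, the members of size at most
$k$ of each newly computed upset depend only on the members of size at most $k$
of earlier ones. This applies both to the descending iteration that computes
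$(\eta_y)$ and to the ascending iteration of rounds. We therefore store only
these members. In either iteration, once they are unchanged by one step, they
never change again, and this happens after polynomially many steps. As $k\ge1$,
they determine the answer.\qed

\subsection*{Proof of Theorem~\ref{thm:tbox}(ii)}

Choose $\Gamma$, an allowed $U$, and a minimal set $\{g_1,\dots,g_l\}$ of goals
violating convexity. Then $l\ge2$. By minimality no $g_i$ is $\bot$, say
$g_i=\M_i\rho_i$, and for each $i$ there is a common countermodel $t_i$ for all
goals other than $g_i$.

Given a CNF, use each of its variables $v$ as a role. Take the elements of $W$
as atoms, together with fresh atoms $b_i$, $\mathit{tt}_v$, $\mathit{ff}_v$ and
$q$. The TBox contains
\[
\bigwedge E\sub\bot\ \ (E\in U),\qquad
\bigwedge E\sub b_i\ \ (E\in\rho_i),\qquad
\M_1^vb_1\sub\mathit{tt}_v,\qquad
\M_i^vb_i\sub\mathit{ff}_v\ \ (i\ge2),
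\]
and for each clause $K$ the inclusion
$\bigwedge_{v\in K}\mathit{ff}_v\land\bigwedge_{\neg v\in K}\mathit{tt}_v\sub q$.
The query is $\bigwedge_v\bigwedge_{\Sp a\in\Gamma}\Sp^va\sub q$.

Since the goals have no common countermodel, a state satisfying the left side of
the query satisfies $\mathit{tt}_v$ or $\mathit{ff}_v$ for each $v$. If the CNF
is unsatisfiable, this state therefore satisfies $q$.

Given a satisfying assignment, build a model on $D_U$ and a new root. A state
$B\in D_U$ has arbitrary transitions. Its atoms are the elements of $B$, those
$b_i$ with $B\in\rho_i$, and all of $\mathit{tt}_v,\mathit{ff}_v,q$. The root has
all the $b_i$. For true $v$ it has the atom $\mathit{tt}_v$ and $v$-transition
$t_1$, and for false $v$ it has the atom $\mathit{ff}_v$ and $v$-transition
$t_2$. It has no other atoms. This is a model of the TBox, and the root refutes
the query.\qed

\subsection*{Proof of Theorem~\ref{thm:tbox}(iii)}

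Truncating first the goal and then the context, we obtain from
Lemma~\ref{lem:switch} arbitrarily large switches with allowed contexts. In the
plain setting they are goal switches with $U=\emptyset$. Call a conflict switch
\emph{contradictory} if $\Gamma\vdash_{U\cup\{S\}}\bot$.

Suppose that there are arbitrarily large contradictory switches, so that we are
in the $\bot$-setting. We reuse~\eqref{eq:conflict}, with the $x_{i,j}$,
$\beta_a$ and $\gamma_i$ as atoms and with $\sub$ in place of $=$. We add the
inclusions $\beta_E\sub\bot$ for $E\in U$ and $\bigwedge_i\gamma_i\sub\bot$. For
positive instances, the downward induction is unchanged. For negative instances,
use the model on $\NN\times D_U$. Interpret the $x_{i,j}$ by the given
post-fixpoint, and at $(j,B)$ let $\beta_a$ hold iff $a\in B$, and $\gamma_i$
iff $u_i(j)=1$. Lemma~\ref{lem:cyc} then gives the claim under ETH.

Otherwise there are arbitrarily large switches that are goal switches or
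non-contradictory conflict switches. We show that every language in \PT{} then
reduces to TBox subsumption in time $O(n^5)$. A polynomial algorithm for the
latter would put all of \PT{} into $\mathrm{DTIME}(n^e)$ for a fixed $e$,
contrary to the time hierarchy theorem~\cite{HS65}.

\emph{Machines.} Every language in \PT{} is accepted by an alternating Turing
machine with logarithmic work space~\cite{CKS81}. We may assume a single binary
work tape, and two successors for every non-halting configuration. Choose a
switch with $S=\{s_1,\dots,s_k\}$ so large that the work tape fits into $k-1$
blocks of $\lceil\log_2 n\rceil$ bits.

Fix an input of length $n$. A configuration is a tuple $c=(c_1,\dots,c_k)$ of
register values, where $c_1$ records the control state and head positions and
the other registers hold the blocks. Each register has $O(n\log n)$ possible
values. The value $c_1$ determines the scanned block $i$. The pair $(c_1,c_i)$
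determines whether $c$ is accepting, rejecting, existential or universal; a
configuration that would leave the tape counts as rejecting. In the last two
cases, the pair also determines two \emph{moves}. A move $r$ overwrites register
$1$ and one other register with fixed values, so
$r(c)=(r_1(c_1),\dots,r_k(c_k))$ for suitable maps $r_j$. There are
$O(n^2\log n)$ moves, and we use them as roles. The \emph{accepted}
configurations are defined inductively as usual.

\emph{The TBox.} The atoms are $b$, $\acc$, the elements of $W$, and $x_{j,v}$
for each register $j$ and value $v$. Write $x_c=\bigwedge_jx_{j,c_j}$, and let
$\M\rho$ be the goal of the switch. We take the following inclusions.
\begin{itemize}
\item[(a)] $\bigwedge E\sub\bot$ for $E\in U$, and $\bigwedge E\sub b$ for
$E\in\rho$.
\item[(b)] $\bigwedge S\land\acc\sub b$ for a goal switch, and
$\bigwedge S\land\acc\sub\bot$ for a conflict switch.
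\item[(c)] For all moves $r$, registers $j$ and values $v$,
\[
x_{j,v}\sub\bigwedge_{\Sp s_j\in\Gamma}\Sp^r(s_j\land x_{j,r_j(v)})\land
\bigwedge_{\Sp a\in\Gamma,\ a\notin S}\Sp^ra.
\]
\item[(d)] Let $u$ be a value of register $1$ with scanned block $i$, let $v$ be
a value of register $i$, and put $\theta=x_{1,u}\land x_{i,v}$. If $(u,v)$ is
accepting, include $\theta\sub\acc$. If it is universal with moves $r,r'$,
include $\theta\land\M^rb\land\M^{r'}b\sub\acc$. If it is existential, include
$\theta\land\M^rb\sub\acc$ for each of its two moves $r$.
\end{itemize}
There are $O(n^3\log^2n)$ inclusions, each of length $O(\log n)$. They can be
written in time $O(n^5)$, where only the constant depends on the machine and the
switch. In the plain setting $\bot$ does not occur. We show that the TBox entails
$x_c\sub\acc$ iff $c$ is accepted; taking $c$ initial then gives the reduction.

\emph{Accepted configurations.} By induction and (d), it suffices to show that
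if $x_{r(c)}\sub\acc$ is entailed, then so is $x_c\sub\M^rb$. In a model of the
TBox, put
\[
\tau(z)=\{a\in W\setminus S:z\models a\}\cup
\{s_j:z\models s_j\land x_{j,r_j(c_j)}\}.
\]
By (a), $\tau$ avoids $U$, and $\tau(z)\in\rho$ implies $z\models b$. If
$\tau(z)=S$, then $z$ satisfies $\bigwedge S$ and $x_{r(c)}$, and hence $\acc$.
By (b), this implies $z\models b$ for a goal switch, and is impossible for a
conflict switch. In both cases, (c) and Lemma~\ref{lem:transfer}(i), applied to
the consequence provided by the switch, yield $x_c\sub\M^rb$.

\emph{Other configurations.} For a goal switch, put $D^+=D_U$ and $t^+=t$. For a
conflict switch, put $D^+=D_U\setminus\{S\}$ and choose $t^+\in TD^+$ satisfying
$\Gamma$, which is possible because the switch is not contradictory. Take the
following states.
\begin{itemize}
\item For each non-accepted $c$, a state $z_c$ of type $S$, with the atoms
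$x_{j,c_j}$ for all $j$.
\item For each $B\in D^+$, a state $w_B$ of type $B$, with $\acc$ and all atoms
$x_{j,v}$.
\end{itemize}
In addition, a state of type $B$ satisfies the atoms in $B$, and satisfies $b$
if $B\in\rho$. For a goal switch, $b$ also holds at $w_S$. No other atoms hold.
If neither $c$ nor $r(c)$ is accepted, put $\xi_r(z_c)=Tf(t)$, where
$f(S)=z_{r(c)}$ and $f(B)=w_B$ for $B\ne S$. Every other transition is the image
of $t^+$ under $B\mapsto w_B$.

The inclusions (a) hold by construction. For (b), note that $\acc$ holds only at
the $w_B$. For a goal switch, $B\supseteq S$ implies $B\in\rho\cup\{S\}$, and so
$w_B\models b$. For a conflict switch, it implies $B\notin D^+$. The inclusions
(c) hold because $t$ and $t^+$ satisfy $\Gamma$.

Finally, if neither $c$ nor $r(c)$ is accepted, then
$f^{-1}[\Sem b]\subseteq\rho$, and so $z_c\not\models\M^rb$. Thus, if $z_c$
satisfied the left side of an inclusion in (d), then $c$ would be accepted.
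Hence (d) holds as well. We have a model of the TBox in which each $z_c$
satisfies $x_c$ but not $\acc$.\qed

\end{document}
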